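\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ho}{h^{0}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title{A short proof of the minimality of canonical tight windows
for Gabor frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be the frame operator of a Gabor frame with window $g$, and put
$\ho=S^{-1/2}g$. Janssen and Strohmer proved that
$\|g-\ho\|\le\|g-h\|\le\|g+\ho\|$ whenever $h$ generates a normalized tight
Gabor frame on the same lattice. We obtain this from the Cauchy--Schwarz
inequality and the identity $\|S^rg\|=\|S^{r+1/2}h\|$, whose proof takes one
line. The argument shortens that of Jing, Han and Mohapatra, replacing its
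three resummations by one and removing its analysis operators. It also gives
the cases of equality and, for rational oversampling, the pointwise versions
of the theorem in the time, frequency and Zak transform domains.
\end{abstract}

\section{Introduction}\label{s:intro}

Fix $a,b>0$, and consider the unitary operators
\[
(\pi_{n,m}f)(t)=e^{2\pi imbt}f(t-na),\qquad n,m\in\Z,
\]
on $L^2(\R)$. For a window $g\in L^2(\R)$, the functions $\pi_{n,m}g$ form
the Gabor system $(g,a,b)$. This system is a \emph{Gabor frame} when, for
some $0<A\le B<\infty$,
\[
A\|f\|^2\le\sum_{n,m}|\ip{f}{\pi_{n,m}g}|^2\le B\|f\|^2,\qquad f\in L^2(\R).
\]
It is \emph{normalized tight} when one can take $A=B=1$. The \emph{frame
operator}
\[
Sf=\sum_{n,m}\ip{f}{\pi_{n,m}g}\,\pi_{n,m}g
\]
of a Gabor frame obeys $AI\le S\le BI$. Its real powers $S^r$ are therefore
bounded, positive and invertible, and
\begin{equation}\label{form}
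\sum_{n,m}|\ip{f}{\pi_{n,m}g}|^2=\ip{Sf}{f}=\|S^{1/2}f\|^2 .
\end{equation}
The function $\ho=S^{-1/2}g$ is called the \emph{canonical tight window}.

The main theorem of Janssen and Strohmer \cite[Theorem~2.1]{JS} says that,
among the windows $h$ with $(h,a,b)$ normalized tight, $\ho$ is nearest to $g$
and $-\ho$ is farthest from $g$. Our purpose is to prove this with as little
as possible.

The special case $S=cI$ suggests what to look for. Here $g=\sqrt c\,\ho$, so
the theorem is the triangle inequality once we know that $\|h\|=\|\ho\|$. In
general, $h$ and $\ho$ turn out to have equal norms after \emph{any} power of
$S$ has been applied to both, and two powers are enough to prove the theorem.

Subsection~\ref{ss:sym} contains the standard facts that we need.
Section~\ref{s:tight} states the theorem and reviews the earlier proofs, and
Subsection~\ref{ss:proof} gives the proof. Subsections~\ref{ss:time}
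and~\ref{ss:zak}, on which the proof does not depend, recover the pointwise
refinements of \cite{JS}.

\subsection{Symmetries of the Gabor frame operator}\label{ss:sym}

From $\pi_{k,l}\pi_{n,m}=e^{-2\pi ikmab}\pi_{k+n,l+m}$ we get two facts.
\begin{itemize}
\item[(a)] \emph{$\pi_{n,m}^*$ is a unimodular multiple of $\pi_{-n,-m}$.}
\item[(b)] \emph{Every power $S^r$ commutes with every $\pi_{n,m}$.}
\end{itemize}
To see (b), note that $\pi_{k,l}$ permutes the frame elements up to
unimodular factors. These factors cancel in the sum defining $S$, so
$\pi_{k,l}S\pi_{k,l}^*=S$. Each $S^r$ is a norm limit of polynomials in $S$
and inherits the property.

By (b) and \eqref{form} we have
$\sum|\ip{f}{\pi_{n,m}\ho}|^2=\|S^{1/2}S^{-1/2}f\|^2=\|f\|^2$. Thus $\ho$ is
one of the competing windows, although the proof below does not use this.

\section{Canonical tight windows and the Cauchy--Schwarz inequality}
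\label{s:tight}

\begin{theorem}\label{th:main}
Suppose that $(g,a,b)$ is a Gabor frame with canonical tight window $\ho$,
and that $(h,a,b)$ is a normalized tight Gabor frame. Then
\begin{equation}\label{main}
\|g-\ho\|\le\|g-h\|\le\|g+\ho\| .
\end{equation}
Equality holds on the left only for $h=\ho$, and on the right only for
$h=-\ho$.
\end{theorem}

The model for \eqref{main} is the inequality of Fan and Hoffman \cite{FH} for
the unitary polar factor of a matrix. See \cite{FPT} for frames at finite
total squared distance, and \cite{CC} for finite frames. Three of the proofs
in \cite{JS} represent $S$ by infinite matrices, solve an extremal problem for
finite sections, and pass to the limit. The fourth uses the Zak transform and
requires $ab$ to be rational. Han extended the minimality of $\ho$, with
uniqueness, to projective representations of countable groups \cite{Han03}
and then to several generators \cite{Han04}.

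The closest earlier proof, and the simplest whose text we have seen, is that
of Jing, Han and Mohapatra \cite[Section~4]{JHM}, who carry Han's result over
to Hilbert $C^*$-modules. (We know \cite{Han03,Han04} through their abstracts
and the account in \cite{JHM}.) For one window in a Hilbert space, write
$u=S^{-1/4}g$ and let $T_h$ be the analysis operator of $h$. Their steps are
then as follows.
\begin{enumerate}
\item The window $\ho$ is normalized tight.
\item A resummation shows that normalized tight windows have equal norms.
\item A second resummation, of products of two different coefficient
sequences, gives $\ip{T_{\ho}u}{T_hu}=\ip{h}{g}$.
\item Expanding $\|(T_{\ho}-T_h)u\|^2\ge0$ in $\ell^2$ gives minimality.
\item A third resummation gives $\|S^{1/4}h\|=\|u\|$, and expanding
$\|S^{1/4}h-u\|^2$ gives uniqueness.
\end{enumerate}

Our proof is a reduction of this one. The exchange of window and test
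function behind the resummations is a known device, and the fourth root and
the identity in Step~5 are in \cite{JHM}. We add two observations. First,
that identity, which serves there only for uniqueness, already yields both
halves of \eqref{main}, so Steps~3 and~4 can be dropped. Second, the
identities of Steps~2 and~5 are cases of one formula that comes straight
from the definition of $S$, so Step~1 can be dropped as well. What remains is
a single reindexing of a series of nonnegative terms.

\subsection{The problem in $L^2(\R)$}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For real $r$, the tightness of $h$, then (a) and (b), and then \eqref{form}
give
\begin{equation}\label{key}
\|S^rg\|^2=\sum_{n,m}|\ip{S^rg}{\pi_{n,m}h}|^2
=\sum_{n,m}|\ip{\pi_{-n,-m}g}{S^rh}|^2=\|S^{r+1/2}h\|^2 .
\end{equation}
With $r=-\frac12$ this says $\|\ho\|=\|h\|$. With $r=-\frac14$ and the
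Cauchy--Schwarz inequality it gives
\begin{equation}\label{cs}
|\ip{g}{h}|=|\ip{S^{-1/4}g}{S^{1/4}h}|\le\|S^{-1/4}g\|^2=\ip{g}{\ho}.
\end{equation}
So $\ho$, $h$, $-\ho$ have the same norm, and
$\ip{g}{\ho}\ge\Re\ip{g}{h}\ge\ip{g}{-\ho}$. On expanding the squared norms,
this is \eqref{main}.

Equality in either half means $\Re\ip{g}{h}=\pm\ip{g}{\ho}$. As the two
vectors paired in \eqref{cs} have equal norms, this forces
$S^{1/4}h=\pm S^{-1/4}g$, that is, $h=\pm\ho$.
\end{proof}

Only (a), (b) and \eqref{form} were used. The proof is therefore the same
for any lattice in $\R^{2d}$, and for any projective unitary representation
of a countable group.

Expanding squares in place of \eqref{cs} gives the two gaps in \eqref{main}
exactly:
\begin{align*}
\|g-h\|^2-\|g-\ho\|^2&=\|S^{1/4}(h-\ho)\|^2,\\
\|g+\ho\|^2-\|g-h\|^2&=\|S^{1/4}(h+\ho)\|^2 .
\end{align*}
We claim no novelty for these formulas. They are implicit in Step~5, and we
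recall a version of the first for finite frames that is attributed to
Janssen.

\subsection{Refinements in the time domain and in the frequency domain}
\label{ss:time}

Let $E$ be an orthogonal projection commuting with $S$ and with all
$\pi_{n,m}$. Then \eqref{key} and \eqref{cs} remain valid with $ES^r$ in
place of each power $S^r$, and they give
\begin{equation}\label{local}
|\ip{Eh}{g}|\le\ip{E\ho}{g}.
\end{equation}
Suitable choices of $E$ produce the pointwise statements of
\cite[Sections~2.1 and~2.3]{JS}. From now on $g$ and $h$ are as in
Theorem~\ref{th:main}, and $ab=p/q$ with coprime positive integers $p,q$.

\begin{corollary}\label{cor:time}
Put
\[
F_h(t)=\sum_{j\in\Z}\big(h\overline g\big)(t-ja/p),\qquad
G_h(\nu)=\sum_{j\in\Z}\big(\hat h\,\overline{\hat g}\big)(\nu-jb/p).
\]
Then $|F_h|\le F_{\ho}$ and $|G_h|\le G_{\ho}$ almost everywhere.
\end{corollary}

\begin{proof}
Given an interval $X\subset[0,a/p)$, let $E$ be multiplication by the
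indicator function of $X+(a/p)\Z$. This function has period $a$, so $E$
commutes with all $\pi_{n,m}$. It also has period $1/b=qa/p$, so it is a
bounded a.e.\ limit of trigonometric polynomials of that period. Hence $E$ is
a strong limit of linear combinations of the $\pi_{0,m}$, and it commutes
with $S$. Now \eqref{local} reads $|\int_XF_h|\le\int_XF_{\ho}$, and
Lebesgue's differentiation theorem gives the first claim.

The Fourier transform takes the system $(g,a,b)$ to $(\hat g,b,a)$, up to
order and unimodular factors. The latter system thus has canonical tight
window $\widehat{\ho}$, and the second claim is the first one applied to it.
\end{proof}

The numbers $na+s/b$ with $n\in\Z$ and $0\le s<p$ run once through
$(a/p)\Z$. So $F_h/p$ is the averaged bracket product considered in
\cite{JS}, and the same holds for $G_h/p$ in the frequency domain.

\subsection{The refinement in the Zak transform domain}\label{ss:zak}

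The Zak transform
$(Zf)(t,\nu)=b^{-1/2}\sum_kf((t-k)/b)\,e^{2\pi ik\nu}$
maps $L^2(\R)$ unitarily onto $L^2([0,1)^2)$. It has period $1$ in $\nu$ and
satisfies
\begin{equation}\label{zak}
\begin{split}
(Zf)(t+1,\nu)&=e^{2\pi i\nu}(Zf)(t,\nu),\\
(Z\pi_{n,m}f)(t,\nu)&=e^{2\pi imt}(Zf)(t-np/q,\nu).
\end{split}
\end{equation}
The Zibulski--Zeevi matrix $\Phi^f(t,\nu)$ has the entries
$p^{-1/2}(Zf)(t-lp/q,\nu+k/p)$, where $0\le k<p$ and $0\le l<q$.

\begin{corollary}\label{cor:zak}
Put $K_h=\trace[\Phi^h(\Phi^g)^*]$. Then $|K_h|\le K_{\ho}$ almost
everywhere.
\end{corollary}

\begin{proof}
Given a square $X\subset[0,1/q)\times[0,1/p)$, let $E$ act on $Zf$ as
multiplication by the indicator function of
$X+(\frac1q\Z\times\frac1p\Z)$. By \eqref{zak}, $E$ commutes with all
$\pi_{n,m}$, while $\pi_{0,q}$ and $\pi_{q,0}$ act as multiplication by
$e^{2\pi iqt}$ and $e^{-2\pi ip\nu}$. Approximating the indicator function as
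before, we see that $E$ is a strong limit of polynomials in these two
operators and their inverses. Hence $E$ commutes with $S$.

The product $Zh\cdot\overline{Zg}$ has period $1$ in both variables, and $lp$
runs through the residues modulo $q$. Therefore $\ip{Eh}{g}=p\int_XK_h$, and
likewise for $\ho$. Inequality \eqref{local} and Lebesgue's differentiation
theorem give the claim on the rectangle $[0,1/q)\times[0,1/p)$, which is a
period cell of $K_h$ and $K_{\ho}$.
\end{proof}

\end{document}
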